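\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[text={6.1in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\title{Typical high-dimensional holeyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
How many holes does a $d$-dimensional polyomino with $n$ tiles have if it is picked uniformly at random? The answer is known to lie between two multiples of $n$. We prove that in every sufficiently high dimension there is a single constant $b>0$ such that, for each $\eps>0$, all but an exponentially small fraction of these polyominoes have between $(b-\eps)n$ and $(b+\eps)n$ holes. The same law of large numbers holds for every Betti number and every local pattern, which answers a question of Madras in high dimensions. The proof takes its picture from the coexistence of phases and its tools from minimal spanning trees and Fourier analysis.
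\end{abstract}

\maketitle

\section{Introduction}

Polyominoes began life as puzzle pieces \cite{Golomb}. Statistical physicists, who call them \emph{site lattice animals}, use them as a model of branched polymers \cite{LI}. In this model all polyominoes with $n$ tiles are equally likely, so each physical prediction is a statement about almost all polyominoes. Such statements are hard to prove: there is no known formula for the number of polyominoes, and a random one does not come apart into independent pieces.

This paper concerns their topology, whose extremes are well understood. The largest possible number of holes in the plane was studied in \cite{KaR,MaR}, and Malen, Manin and Rold\'an \cite{MMR} showed that in dimension $d$ it is $\frac{d-1}{d}n-\Theta(n^{(d-1)/d})$. Much less is known about a typical polyomino. The main general result is the pattern theorem of Madras \cite{Madras}, modeled on Kesten's theorem for self-avoiding walks \cite{Kesten}. It implies that the number of holes is typically of order $n$; see \cite{Roldan} for the planar case. Madras raised the question of whether patterns obey a law of large numbers. To our knowledge, even the \emph{expected} number of holes per tile has not been shown to converge in any dimension $d\geq2$. (For polyominoes grown by Eden's rule, which have a very different distribution, see the results and conjectures of \cite{MRS,DGLS}.)

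The danger is a coexistence of phases. There could be two kinds of polyominoes, one with more holes than the other, which are equally numerous on the exponential scale, like ice and water at the freezing point. We show that in high dimensions this does not happen.

\subsection{Definitions and results}
We identify each tile of the cubical tessellation of $\R^d$ with its center. A \emph{polyomino} is then a finite nonempty set $A\subset\Z^d$ whose \emph{dual graph}, the subgraph of the grid induced by $A$, is connected. Points of $\Z^d$ are also called \emph{cells}, and distances between cells are measured in the $\ell^1$ metric. We write $\beta_i(A)$ for the $i$th Betti number, over any fixed field, of the union of the closed tiles. Thus $\beta_{d-1}(A)$ counts the \emph{holes} of $A$, the bounded components of the complement of this union.

Let $A_n$ be chosen uniformly from the $n$-tile polyominoes in $\Z^d$, taken up to translation. Our main result is a law of large numbers for its topology.

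\begin{thm}\label{thm:main}
There is a $d_0$ such that for every $d\geq d_0$ and $1\leq i\leq d-1$ there is a constant $b_i(d)>0$ with the following property. For each $\eps>0$ there is a $\gamma>0$ such that, for all large $n$,
\[\PP\bigl(|\beta_i(A_n)-b_i(d)\,n|>\eps n\bigr)\leq e^{-\gamma n}.\]
\end{thm}

The convergence uses only one feature of Betti numbers. Call a translation-invariant real function $X$ on polyominoes \emph{almost additive} if there are $C_X$ and $r\geq1$ such that, whenever $A$ is partitioned into polyominoes $A^1,\ldots,A^q$,
\begin{equation}\label{eqn:additive}
\Bigl|X(A)-\sum_{j}X(A^j)\Bigr|\leq C_X\cdot\#\{\text{cells of $A$ within distance $r$ of a different part}\}.
\end{equation}
Partitioning into single cells shows that $X(A)=O(|A|)$.

\begin{thm}\label{thm:additive}
Let $d\geq d_0$ and let $X$ be almost additive. Then there is a constant $\rho$ such that, for each $\eps>0$, the probability that $|X(A_n)-\rho n|>\eps n$ is exponentially small in $n$.
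\end{thm}

A \emph{pattern} is a pair $(P_1,P_2)$ of disjoint finite sets of cells with $P_1\neq\emptyset$. It \emph{occurs} in $A$ at $x$ if $P_1+x$ is contained in $A$ and $P_2+x$ is disjoint from $A$.

\begin{cor}\label{cor:patterns}
Let $d\geq d_0$.
\begin{enumerate}
\item The conclusion of Theorem \ref{thm:additive} holds for the number of occurrences of any pattern.
\item Seen from a uniformly chosen tile, $A_n$ converges in distribution to a random subset of $\Z^d$.
\item The shape of a uniformly chosen hole of $A_n$ converges in distribution.
\end{enumerate}
\end{cor}

The constant $d_0$ given by the proof is enormous, and we have not tried to reduce it. Low dimensions, including the plane, remain open.

The idea is to weigh long pieces of polyominoes, which we call \emph{segments}. We show that every phase must supply segments of total weight close to $1$, while in high dimensions all the segments of a given length together weigh only $1+O(1/d)$. So there is no room for a second phase. Estimates like the latter are usually proved with the lace expansion, as in the work of Hara and Slade on lattice trees and bond animals \cite{HS90,HS92} and of Lawler on the infinite self-avoiding walk \cite{Lawler}. We keep the continuity argument and the diagrammatic bounds from that method \cite{Slade}, but replace the expansion itself with a short lemma about convolutions. A different way of avoiding the expansion, for weakly self-avoiding walks, is given in \cite{DCP}.

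Section \ref{sec:trees} uses spanning trees to define segments. Section \ref{sec:flat} proves the lemma about convolutions, and Section \ref{sec:upper} applies it to bound the weight of segments from above. Section \ref{sec:rare} shows that three kinds of behavior are exponentially rare. In Section \ref{sec:lower} we bound the weight of each phase from below and deduce the theorems.

\section{Cutting polyominoes using minimal spanning trees}\label{sec:trees}

Let $a_n$ be the number of $n$-tile polyominoes up to translation. Concatenation gives $a_ma_n\leq a_{m+n}$, and so there is a growth constant $1<\lambda<\infty$ with
\begin{equation}\label{eqn:growth}
a_n\leq\lambda^n\qquad\text{and}\qquad a_n^{1/n}\to\lambda;
\end{equation}
see \cite{Klarner,BBR}.

A tree can be cut in two at any edge, but a dual graph may have cycles. We therefore share out each polyomino among its spanning trees, in the spirit of Penrose's tree identity \cite{Penrose}. Give the edges of the grid independent uniform labels in $[0,1]$. A \emph{tree} will mean a finite subtree $T$ of the grid, and $|T|$ is its number of vertices. Let $\pi(T)$ be the probability that $T$ is the minimal spanning tree of the dual graph of its vertex set. For a parameter $z\geq0$, the \emph{weight} of $T$ is
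\[w(T)=z^{|T|}\pi(T).\]
The spanning trees of a polyomino $A$ have total weight $z^{|A|}$.

\begin{lem}\label{lem:cut}
If deleting some edges splits $T$ into trees $T_1,\ldots,T_q$, then $w(T)\leq\prod_j w(T_j)$. Equality holds if $q=2$ and the deleted edge is the only grid edge between $T_1$ and $T_2$.
\end{lem}
\begin{proof}
The tree $T$ is minimal exactly when every other edge of the dual graph has a larger label than all the edges on the path in $T$ between its ends. For the edges with both ends in $T_j$, these conditions say that $T_j$ is minimal for its own vertex set. These $q$ events involve disjoint sets of labels, so they are independent. In the last case of the lemma there are no further conditions.
\end{proof}

For $\ell\geq1$, an \emph{$\ell$-segment} consists of a tree, a path $x_1,\ldots,x_\ell$ in it called the \emph{spine}, and a grid neighbor $x_{\ell+1}$ of $x_\ell$ called the \emph{exit}. The exit may or may not belong to the tree. A segment has the weight of its tree. Let $\Gamma_\ell(x)$ be the total weight of the $\ell$-segments with $x_1=0$ and exit $x$, and put
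\[c_\ell=c_\ell(z)=\sum_x\Gamma_\ell(x).\]
A $0$-segment is empty, so $\Gamma_0=\delta_0$ and $c_0=1$. Each $\Gamma_\ell$ is \emph{symmetric}, by which we mean invariant under permutations and sign changes of the coordinates. It is supported on cells whose coordinate sum has the parity of $\ell$. Cutting an edge of the spine and applying Lemma \ref{lem:cut} gives
\begin{equation}\label{eqn:sub}
\Gamma_{\ell+m}\leq\Gamma_\ell*\Gamma_m.
\end{equation}
Finally, let $g=\sum_n na_nz^n$ be the total weight of the trees containing $0$, and let $D$ be the uniform probability measure on the $2d$ neighbors of $0$. Then
\begin{equation}\label{eqn:basic}
\Gamma_1=c_1D,\qquad c_1=2dg,\qquad\sum_{\ell\geq1}c_\ell=2d\sum_n n^2a_nz^n.
\end{equation}
The last series converges for $z<1/\lambda$.

\section{Flattening by convolution}\label{sec:flat}

After $k$ steps, a random walk in $\Z^d$ has spread out by a factor of $\sqrt k$ in each direction. We need a version of this fact for a step distribution about which we know almost nothing except that it is symmetric. The proof adapts the level set method of Hal\'asz \cite{Halasz}. In this section and the next, $C$ stands for a constant which may change from line to line but does not depend on $d$.

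\begin{lem}\label{lem:flat}
There is an integer $k\geq2$ with the following property. If $d\geq12$ and $\nu\geq0$ is a symmetric function on $\Z^d$ with $\|\nu\|_1\leq1+1/k$ and $\|\nu\|_2\leq1/3$, then
\[\|\nu^{*k}\|_2^2\leq k^{-5}\|\nu\|_2^2.\]
\end{lem}
\begin{proof}
If $\|\nu\|_1\leq1/2$, then $\|\nu^{*k}\|_2\leq2^{1-k}\|\nu\|_2$, which is enough when $k$ is large. Otherwise let $\mu=\nu/\|\nu\|_1$, and let $Y$ be a random vector with law $\mu*\mu$. Its characteristic function on the torus $\T^d=(\R/2\pi\Z)^d$ is $\ph=\hat\mu^2\geq0$. We give the torus volume $1$, so that
\[\int\ph=\PP(Y=0)=\|\mu\|_2^2\leq\tfrac12.\]
Define
\[\psi(\xi)=\sqrt{1-\ph(\xi)}=2^{-1/2}\bigl(\mathbb{E}|e^{i\xi\cdot Y}-1|^2\bigr)^{1/2}.\]
This function is continuous, invariant under sign changes, and satisfies the triangle inequality $\psi(\xi+\xi')\leq\psi(\xi)+\psi(\xi')$. We claim that its ``balls'' grow at least as fast as in dimension $12$:
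\begin{equation}\label{eqn:balls}
\operatorname{vol}\{\psi\leq t\}\leq(240t)^{12}\operatorname{vol}\{\psi\leq\tfrac12\}\qquad\text{for }0<t\leq\tfrac14.
\end{equation}

Choose twelve disjoint blocks of coordinates, each of size $\lfloor d/12\rfloor\geq d/24$. For a block $I$, the average of $\psi^2$ over the subtorus $\T^I$ is the probability that $Y$ has a nonzero coordinate in $I$. By symmetry this is at least $\frac{|I|}{d}\PP(Y\neq0)\geq\frac1{48}$. So $\psi$ exceeds $\frac1{48}$ somewhere on $\T^I$. Following a ray from the origin until $\psi$ first reaches this value, we find $\xi_I\in\R^I$ with $\psi(\xi_I)=\frac1{48}$ and $\psi(s\xi_I)\leq\frac1{48}$ for $0\leq s\leq1$. For each integer $0\leq j\leq1/(240t)$, choose $s_{I,j}\in[0,1]$ with $\psi(s_{I,j}\xi_I)=5tj$.

Now pick an index $j(I)$ for every block, and form the point $\sum_I\frac12s_{I,j(I)}\xi_I$. There are at least $(240t)^{-12}$ ways to pick, and each point has $\psi\leq\frac{12}{48}=\frac14$. Let $\zeta$ be the difference between two such points, whose indices in some block $I$ are $j\neq j'$. If $\sigma$ changes the signs of the coordinates in $I$, then $\zeta-\sigma\zeta=(s_{I,j}-s_{I,j'})\xi_I$. Therefore
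\[2\psi(\zeta)\geq\psi(\zeta-\sigma\zeta)\geq5t.\]
It follows that the translates of $\{\psi\leq t\}$ by our points are disjoint. They all lie in $\{\psi\leq\frac12\}$, which proves \eqref{eqn:balls}.

We have $\operatorname{vol}\{\psi\leq\frac12\}\leq\frac43\int\ph$. Moreover $\ph^k\leq e^{-k\psi^2}$ everywhere, and $\ph\leq\frac{15}{16}$ where $\psi>\frac14$. Hence
\[\int\ph^k\leq\int_0^\infty2kte^{-kt^2}\operatorname{vol}\{\psi\leq\min(t,\tfrac14)\}\,dt+\bigl(\tfrac{15}{16}\bigr)^{k-1}\int\ph\leq Ck^{-6}\int\ph,\]
with $C$ independent of $k$. By Parseval's identity,
\[\|\nu^{*k}\|_2^2\leq Ck^{-6}\|\nu\|_1^{2k-2}\|\nu\|_2^2\leq Ce^2k^{-6}\|\nu\|_2^2.\]
So any large enough $k$ will do.
\end{proof}

We fix this $k$ from now on.

\section{Upper bound}\label{sec:upper}

The goal of this section is the following estimate, which is the only place where we need the dimension to be high.

\begin{prop}\label{prop:upper}
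There are constants $C_0$ and $d_0$ such that for all $d\geq d_0$ and all $\ell$,
\[c_\ell(1/\lambda)\leq1+C_0/d\leq3/2.\]
\end{prop}

Put $B=B(z)=\sup_{\ell\geq0}c_\ell(z)$. We will show that a weak bound on $B$ implies a stronger one. In the next two lemmas we assume that
\begin{equation}\label{eqn:hyp}
d\geq12,\qquad z<1/\lambda,\qquad B\leq1+1/k.
\end{equation}
The first says that segments rarely close up into loops. Write
\[L_s=\sum_{l_1+l_2+l_3+l_4=s}(\Gamma_{l_1}*\Gamma_{l_2}*\Gamma_{l_3}*\Gamma_{l_4})(0),\]
where the $l_i$ are nonnegative integers. By parity, $L_s=0$ for odd $s$.

\begin{lem}\label{lem:loops}
Under \eqref{eqn:hyp}, we have $L_2\leq C/d$ and $\sum_{s\geq4}L_s\leq C/d^2$.
\end{lem}
\begin{proof}
Counting closed walks gives $D^{*2}(0)=1/(2d)$ and $\|D^{*2}\|_2^2=D^{*4}(0)\leq3/(4d^2)$. It follows that $D^{*s}(0)\leq3/(4d^2)$ for every $s\geq4$. By \eqref{eqn:sub} and \eqref{eqn:basic}, each term of $L_s$ is at most $B^sD^{*s}(0)$. This takes care of all $s<16$.

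In the same way, $\|\Gamma_2\|_2^2\leq12/d^2\leq1/9$. Since $\Gamma_{k\ell}\leq\Gamma_\ell^{*k}$, Lemma \ref{lem:flat} and induction give
\[\|\Gamma_{2k^j}\|_2^2\leq12d^{-2}k^{-5j}\qquad\text{for all }j\geq0.\]
If $2k^j\leq\ell<2k^{j+1}$, then $\|\Gamma_\ell\|_2\leq B\|\Gamma_{2k^j}\|_2$ by \eqref{eqn:sub}. So $\|\Gamma_\ell\|_2^2\leq Cd^{-2}\ell^{-5}$ for every $\ell\geq2$, and
\[\|\Gamma_\ell\|_\infty\leq\|\Gamma_{\lfloor\ell/2\rfloor}\|_2\|\Gamma_{\lceil\ell/2\rceil}\|_2\leq Cd^{-2}\ell^{-5}\qquad\text{for every }\ell\geq4.\]
For $s\geq16$, each term of $L_s$ has an index $l_i\geq s/4\geq4$. We use this bound for that factor and $\|\Gamma_l\|_1\leq B$ for the other three. There are at most $(s+1)^3$ terms, so $L_s\leq Cd^{-2}s^{-2}$, which is summable.
\end{proof}

The second lemma says that two segments can usually be joined. Its proof is a tree-graph bound of the kind introduced in \cite{AN}.

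\begin{lem}\label{lem:join}
There is a constant $C_0$ such that, under \eqref{eqn:hyp}, $c_\ell c_m-c_{\ell+m}\leq C_0/d$ for all $\ell,m\geq1$.
\end{lem}
\begin{proof}
Take an $\ell$-segment $S$ with spine $x_1,\ldots,x_\ell$, and an $m$-segment $S'$ whose spine $x'_1,\ldots,x'_m$ starts at the exit $x_{\ell+1}$ of $S$. Up to translation, these pairs have total weight $c_\ell c_m$. Suppose that the two trees are disjoint and that $x_\ell x'_1$ is the only grid edge between them. Then adding this edge produces an $(\ell+m)$-segment of weight $w(S)w(S')$, and different pairs produce different segments.

It remains to bound the weight of the other pairs. Each of them has vertices $v$ of $S$ and $v'$ of $S'$ such that either $v=v'$, or $v$ and $v'$ are adjacent and $(v,v')\neq(x_\ell,x'_1)$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[thick,scale=0.95]
\draw (0,0)--(5,0) (5.8,0)--(10.8,0);
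\draw[dotted] (5,0)--(5.8,0) (5,1.9)--(5.8,1.9);
\draw (2.4,0) .. controls (2.5,1.3) and (3.8,1.9) .. (5,1.9);
\draw (8.4,0) .. controls (8.3,1.3) and (7,1.9) .. (5.8,1.9);
\foreach \x/\y in {0/0,2.4/0,5/0,5.8/0,8.4/0,10.8/0,5/1.9,5.8/1.9}
  \fill (\x,\y) circle (2pt);
\node[below] at (0,0) {$x_1$};
\node[below] at (2.4,0) {$x_{\ell-p}$};
\node[below] at (5,0) {$x_\ell$};
\node[below] at (5.8,0) {$x'_1$};
\node[below] at (8.4,0) {$x'_{p'+1}$};
\node[below] at (10.8,0) {$x'_m$};
\node[above] at (5,1.9) {$v$};
\node[above] at (5.8,1.9) {$v'$};
\node at (3.9,0.35) {$\Gamma_p$};
\node at (7,0.35) {$\Gamma_{p'}$};
\node at (2.5,1.5) {$\Gamma_{j+1}$};
\node at (8.4,1.5) {$\Gamma_{j'+1}$};
\end{tikzpicture}
\caption{If two segments touch, then four shorter segments form a loop.}
\label{fig:loop}
\end{figure}

Deleting the edges of the spine splits a segment into \emph{ribs}, one for each vertex of the spine. Say that $v$ lies in the rib of $x_{\ell-p}$, at tree distance $j$ from it, and that $v'$ lies in the rib of $x'_{p'+1}$, at tree distance $j'$ from it. Cutting out these two ribs, as in Figure \ref{fig:loop}, leaves the following data:
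\begin{enumerate}
\item an $(\ell-p-1)$-segment with exit $x_{\ell-p}$;
\item the first rib, viewed as a $(j+1)$-segment from $v$ to $x_{\ell-p}$ with exit $x_{\ell-p+1}$;
\item a $p$-segment starting at $x_{\ell-p+1}$ with exit $x'_1$;
\item a $p'$-segment starting at $x'_1$ with exit $x'_{p'+1}$;
\item the second rib, with its path from $x'_{p'+1}$ to $v'$;
\item a step from $x'_{p'+1}$ to $x'_{p'+2}$, followed by an $(m-p'-1)$-segment.
\end{enumerate}
These data, each taken up to translation, determine the pair. By Lemma \ref{lem:cut}, the weight of the pair is at most the product of their weights. Summing over (1) and (6) gives a factor of at most $2dB^2$, and the other four items form a loop.

If $v$ and $v'$ are adjacent, we view (5) as a $(j'+1)$-segment with exit $v$. The loops then have total weight at most
\[(\Gamma_{j+1}*\Gamma_p*\Gamma_{p'}*\Gamma_{j'+1})(0).\]
The indices add up to more than $2$, since $j=p=p'=j'=0$ would mean that $(v,v')=(x_\ell,x'_1)$. If $v=v'$, we cut (5) once more, into a $j'$-segment with exit $v$ and a tree containing $v$. These loops have total weight at most
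\[g\cdot(\Gamma_{j+1}*\Gamma_p*\Gamma_{p'}*\Gamma_{j'})(0).\]
Summing over $j,p,p',j'$, we get
\[c_\ell c_m-c_{\ell+m}\leq2dB^2\sum_{s\geq4}L_s+2dgB^2\sum_{s\geq2}L_s.\]
Since $2dg=c_1\leq B$, Lemma \ref{lem:loops} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Take $d_0>\max(12,C_0k)$. For $z<1/\lambda$ the series $\sum_\ell c_\ell(z)$ converges, so the supremum defining $B(z)$ is attained. Suppose that $B(z)\leq1+1/k$. Then either $B=1$, or $B=c_\ell$ for some $\ell\geq1$ and Lemma \ref{lem:join} gives $B\geq c_{2\ell}\geq B^2-C_0/d$. In both cases $B\leq1+C_0/d$. Thus $B(z)$ never lies in the interval $(1+C_0/d,\,1+1/k]$.

On the other hand, $B$ is continuous on $[0,1/\lambda)$, because each $c_\ell$ is increasing in $z$ and their sum is continuous by \eqref{eqn:basic}. Since $B(0)=1$, we have $B(z)\leq1+C_0/d$ for all $z<1/\lambda$. The case $z=1/\lambda$ follows by monotone convergence.
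\end{proof}

\section{Rare polyominoes}\label{sec:rare}

For the rest of the paper we fix $d\geq d_0$ and $z=1/\lambda$, and allow constants to depend on $d$. Thus $c_\ell\leq3/2$ for every $\ell$, and $g\leq1$.

Consider a family of trees, taken up to translation, and let $W_n$ be the total weight of its members with $n$ vertices. The family is \emph{negligible} if $\limsup W_n^{1/n}<1$. A finite union of negligible families is negligible. By \eqref{eqn:growth}, the family of all trees has $W_n=a_nz^n\leq1$ but is not negligible. The minimal spanning tree of $A_n$ belongs to a given family with probability $W_n/(a_nz^n)$, which is exponentially small if the family is negligible. When we describe a family, $n$ always denotes the number of vertices of the tree in question.

Several of our arguments cut a tree into pieces, so we first bound the cost of putting them back together. An \emph{assembly} consists of $q$ pieces placed in $\Z^d$, with overlaps allowed. Each piece is a polyomino or a tree, with one cell chosen as its root. The pieces are organized into a family tree, and each piece other than the top one is attached by a specified grid edge from its root to a cell of its parent.

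\begin{lem}\label{lem:glue}
Consider an assembly with $q$ pieces whose sizes add up to at most $2n$. It is determined up to translation by a list of its rooted pieces, each up to translation and with the top piece first, together with one of at most $\binom{4dn+q}{q}$ codes.
\end{lem}
\begin{proof}
A \emph{slot} of a piece is one of its cells together with one of the $2d$ directions. Order the slots of each piece lexicographically. List the pieces breadth first, taking the children of each piece in the order of the slots where they are attached. Then number all the slots consecutively along the list, using numbers up to $4dn$. The slots used by the second through $q$th pieces form a nondecreasing sequence, and this sequence is the code.
\end{proof}

When there are few pieces, the cost is small. Indeed, the inequality $\binom mq\leq(em/q)^q$ shows that for all $H\geq1$ and $\eps>0$ there is a $\delta>0$ such that, for large $n$,
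\begin{equation}\label{eqn:entropy}
\sum_{1\leq q\leq\delta n}H^q\binom{4dn+q}{q}\leq e^{\eps n}.
\end{equation}

Our first rare behavior is that of having large parts which come close to each other in many places.

\begin{lem}\label{lem:contacts}
For every integer $r\geq1$ and every $\tau>0$ there is a $\delta>0$ such that the following family is negligible: the trees whose vertex set can be partitioned into at most $\delta n$ polyominoes so that at least $\tau n$ cells are within distance $r$ of a different part.
\end{lem}
\begin{proof}
Here $W_n$ is $z^n$ times the number of such vertex sets $A$. Fix a partition for each of them. A \emph{gap} is a grid path of length at most $r$ whose ends lie in different parts and whose interior avoids $A$. Any path of length at most $r$ from one part to another contains a gap. Among the $\tau n$ cells we can find $t=\lceil\tau n/(4r+1)^d\rceil$ at mutual distances greater than $2r$, and so we can fix $t$ pairwise disjoint gaps.

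Let $j=\lceil\eta t\rceil$ for a small $\eta>0$, which we take to be less than $1/(2r)$. Choose $j$ of the gaps, and add all the cells of each chosen gap to the part containing its first end. The enlarged parts are polyominoes whose sizes add up to at most $n+rj\leq2n$. Since $A$ is connected, we can make them into an assembly.

The cells covered twice by this assembly are exactly the last ends of the chosen gaps. If for each of these $j$ cells we name the gap which ends there, we recover both $A$ and the choice of gaps. So each assembly arises at most $(r(2d)^r)^j$ times. Rooted polyominoes, weighted by $z^{\text{size}}$, have total weight $g\leq1$. Lemma \ref{lem:glue} therefore gives
\[W_n\binom tj z^{rj}\leq\bigl(r(2d)^r\bigr)^j\sum_{q\leq\delta n}\binom{4dn+q}{q}.\]
For large $n$ we have $\binom tj\geq(t/j)^j\geq(2\eta)^{-j}$. Choose $\eta$ so that $2\eta r(2d\lambda)^r\leq1/e$. Then $W_n$ is at most $e^{-j}$ times the sum on the right. Since $j$ is at least a fixed multiple of $n$, the lemma follows from \eqref{eqn:entropy}.
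\end{proof}

Now root each tree at its lexicographically smallest vertex. The \emph{fringe} of a vertex is the subtree formed by it and its descendants; the word, and the idea of studying a large random tree through its fringes, come from Aldous \cite{Aldous}. Any two fringes are nested or disjoint. We view the fringe of a non-root vertex $x$ as a $1$-segment with spine $x$, whose exit is the parent of $x$. For a $1$-segment $P$, let $N_P$ be the number of non-root vertices whose fringe is a translate of $P$. The second rare behavior is that of having more copies of a fringe than its weight allows.

\begin{lem}\label{lem:fringe}
For every $1$-segment $P$ and every $\eps>0$, the trees with $N_P\geq(w(P)+\eps)n$ form a negligible family.
\end{lem}
\begin{proof}
Put $t=\lceil(w(P)+\eps)n\rceil$ and $j=\lfloor\eps n/2\rfloor$. The copies of $P$ are fringes of the same size. So they are disjoint, and none of them contains the exit of another. Removing $j$ of them leaves a tree with $n-j|P|$ vertices. This tree and the set of $j$ exits determine the original tree and the removed copies. Trees of any one size have total weight at most $1$, so Lemma \ref{lem:cut} gives
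\[W_n\binom tj\leq w(P)^j\binom nj.\]
Since $\binom nj\big/\binom tj\leq(n/(t-j))^j$, we get $W_n\leq\bigl(w(P)/(w(P)+\eps/2)\bigr)^j$.
\end{proof}

The \emph{$M$-trunk} of a tree is the set of vertices whose fringe has more than $M$ vertices. If $n>M$, it is a subtree containing the root. The third rare behavior is that of a tree which, like a caterpillar, keeps a positive fraction of its vertices in the trunk.

\begin{lem}\label{lem:trunk}
For every $\tau>0$ there is an $M$ such that the trees whose $M$-trunk has at least $\tau n$ vertices form a negligible family.
\end{lem}
\begin{proof}
Put $K=4/\tau$ and $\eta=16^{-K}$. Call an $\ell$-segment \emph{light} if it has at most $K\ell$ vertices, and let $c'_\ell$ be the contribution of light segments to $c_\ell$. A tree $T$ containing $0$ underlies exactly $2d|T|$ segments starting at $0$. Hence
\[\sum_{\ell\geq1}\frac{c'_\ell}{K\ell}\leq\sum_{T\ni0}2d|T|\cdot\frac{w(T)}{|T|}=c_1<\infty.\]
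So we can fix an $L$ with $c'_L\leq\eta$. Let $M\geq2L/\tau$.

Take a tree $T$ in the family. At each trunk vertex which has children in the trunk, keep the edge to one of these children and delete the edges to the others. This splits $T$ into an assembly of $q$ trees, which we call \emph{strands}. Each strand meets the trunk in a descending path, and we make it into a segment with this path as its spine and an arbitrary exit. The lowest vertices of these paths have disjoint fringes in $T$, each with more than $M$ vertices. Thus $q\leq n/M$.

Cutting the spine after every $L$ vertices divides a strand into some $L$-segments and one $h$-segment with $0\leq h<L$. The total number of these $L$-segments in $T$ is at most $n/L$, and at least $\tau n/L-q\geq\tau n/(2L)$. At most $n/(KL)=\tau n/(4L)$ of them fail to be light. So at least $n/(KL)$ of them are light.

We now modify the weight of a strand, multiplying it by $1/8$ for each of its $L$-segments and by a further $1/\eta$ for each light one. By Lemma \ref{lem:cut}, the total modified weight of all possible strands is at most
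\[\sum_{j\geq0}\Bigl(\frac{c_L+c'_L/\eta}{8}\Bigr)^j\sum_{h<L}c_h\leq4L.\]
The product of the modified weights of the strands of $T$ is at least
\[w(T)\,8^{-n/L}\,\eta^{-n/(KL)}=2^{n/L}w(T).\]
By Lemma \ref{lem:glue},
\[2^{n/L}W_n\leq\sum_{q\leq n/M}(4L)^q\binom{4dn+q}{q}.\]
Since $L$ does not depend on $M$, the lemma follows from \eqref{eqn:entropy} by taking $M$ large.
\end{proof}

\section{Lower bound, and the law of large numbers}\label{sec:lower}

Let $X$ be almost additive. We evaluate it on a tree or a segment by evaluating it on the vertex set. The highest density which $X$ can reach at no exponential cost is
\[\rho_+(X)=\inf\{\rho:\text{the trees with $X\geq\rho n$ form a negligible family}\}.\]
This is finite, because $X=O(n)$ and the family of all trees is not negligible. We think of the trees with density near $\rho_+(X)$ as a phase, and show that this phase accounts for a definite share of the segments.

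\begin{prop}\label{prop:lower}
Suppose that $\rho_+(X)=1$. Then for all large $\ell$, the $\ell$-segments with $X>0$ contribute at least $0.8$ to $c_\ell$.
\end{prop}
\begin{proof}
Put $Y(A)=X(A)-|A|$. This satisfies \eqref{eqn:additive} with the same $C_X$ and $r$ as $X$, and we may assume $C_X>0$. By hypothesis, the trees with $Y\geq0.03n$ form a negligible family, while the family $\mathcal F$ of trees with $Y\geq-0.01n$ is not negligible. Call the fringe of a non-root vertex \emph{poor} if it has at least $\ell$ vertices and $X\leq0$.

We first claim that if $\ell$ is large, then the trees in $\mathcal F$ whose poor fringes cover at least $0.05n$ vertices form a negligible family. Given such a tree $T$, remove its maximal poor fringes and call the remaining tree $T'$. The removed fringes are disjoint, there are at most $n/\ell$ of them, and their values of $Y$ add up to at most $-0.05n$. Apply Lemma \ref{lem:contacts} with $\tau=0.01/C_X$. For large $\ell$ it shows that, outside a negligible family, the error in \eqref{eqn:additive} for this partition is at most $0.01n$. Then
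\[Y(T')\geq-0.01n+0.05n-0.01n=0.03n.\]
So $Y(T')\geq0.03|T'|$, and $|T'|$ is at least a fixed multiple of $n$. For large $n$, the total weight of all such $T'$ is therefore at most $e^{-\gamma n}$, where $\gamma>0$ does not depend on $\ell$. The tree $T$ is an assembly with top piece $T'$, and rooted trees have total weight $g\leq1$. By Lemmas \ref{lem:cut} and \ref{lem:glue}, the total weight of these trees $T$ is at most
\[e^{-\gamma n}\sum_{q\leq n/\ell+1}\binom{4dn+q}{q}.\]
The claim now follows from \eqref{eqn:entropy}.

Fix any $\ell$ for which the claim holds. Take $M$ from Lemma \ref{lem:trunk} with $\tau=0.05(2d)^{-\ell}$. Let $\mathcal P$ be the finite set of $1$-segments, up to translation, with at most $M$ vertices, and put $\eps=0.1/(M|\mathcal P|)$. Since $\mathcal F$ is not negligible, the claim and Lemmas \ref{lem:fringe} and \ref{lem:trunk} give a tree $T\in\mathcal F$ with $n>M$ such that:
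\begin{itemize}
\item its poor fringes cover at most $0.05n$ vertices;
\item at most $0.05n$ vertices are at tree distance less than $\ell$ from its $M$-trunk;
\item $N_P\leq(w(P)+\eps)n$ for every $P\in\mathcal P$.
\end{itemize}
At least $0.9n$ vertices $o$ are in neither of the two exceptional sets. For each of them, the ancestor $\ell-1$ generations above $o$ lies outside the trunk. Its fringe has between $\ell$ and $M$ vertices and is not poor, so it has $X>0$. Let $h(P)\leq M$ be the number of vertices of $P$ at depth $\ell-1$. We have shown that
\[0.9n\leq\sum_{P\in\mathcal P,\ X(P)>0}h(P)N_P\leq n\sum_{P\in\mathcal P,\ X(P)>0}h(P)w(P)+0.1n.\]
Finally, a $1$-segment $P$ together with a vertex $o$ at depth $\ell-1$ is the same thing as an $\ell$-segment, whose spine runs from $o$ up to the root of $P$. So the last sum is at most the weight of the $\ell$-segments with $X>0$.
\end{proof}

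\begin{proof}[Proof of Theorem \ref{thm:additive}]
Put $\rho_+=\rho_+(X)$ and $\rho_-=-\rho_+(-X)$. For every $\eps>0$, the trees with $X\geq(\rho_++\eps)n$ or $X\leq(\rho_--\eps)n$ form a negligible family. In particular $\rho_-\leq\rho_+$, and it suffices to prove equality.

Suppose that $\rho_-<\rho_+$. Subtracting a multiple of $|A|$ from $X$ and rescaling preserves almost additivity, so we may assume that $\rho_\pm=\pm1$. Proposition \ref{prop:lower} then applies to both $X$ and $-X$. For large $\ell$, the $\ell$-segments with $X>0$ and those with $X<0$ each weigh at least $0.8$. Thus $c_\ell\geq1.6$, contradicting Proposition \ref{prop:upper}.
\end{proof}

To see that the limiting Betti densities are positive, we use the pattern theorem.

\begin{thm*}[Madras \cite{Madras}]
Suppose that a pattern occurs in arbitrarily large polyominoes in $\Z^d$. Then there is an $\eps>0$ such that the probability that it occurs at most $\eps n$ times in $A_n$ is exponentially small.
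\end{thm*}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first check that $\beta_i$ is almost additive. Given a partition of $A$, let $Z$ be the set of cells within distance $d$ of a different part. Once $Z$ is deleted, the closed tiles of different parts are disjoint, so their Betti numbers add. Deleting one tile removes at most $3^d$ faces from a cubical complex, and so changes $\beta_i$ by at most $3^d$. Hence \eqref{eqn:additive} holds with $r=d$ and $C_X=2\cdot3^d$, and Theorem \ref{thm:additive} provides the constant $b_i(d)$.

For positivity, consider the following pattern in the box $\{-4,\ldots,4\}^d$. We fill the cells with $\|x\|_\infty=4$, the cells $2\mathbf e_1$ and $3\mathbf e_1$, and the cells of
\[R=\bigl(\{-1,0,1\}^{i+1}\times\{0\}^{d-i-1}\bigr)\setminus\{0\},\]
and we leave the rest of the box empty. The filled cells form a polyomino which can be extended outward, so the pattern theorem applies. With high probability, then, $A_n$ has a linear number of occurrences whose boxes are disjoint. In each occurrence, the tiles of $R\cup\{2\mathbf e_1\}$ form a space homotopy equivalent to $S^i$, which meets the rest of the polyomino in a single $(d-1)$-face. By the Mayer--Vietoris sequence, each of these occurrences adds one to $\beta_i$. So $b_i(d)>0$.
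\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:patterns}]
Assign each occurrence of $(P_1,P_2)$ to the copy of a fixed cell of $P_1$. Whether a tile is assigned an occurrence depends only on the cells within a bounded distance of it. So the number of occurrences is almost additive, which proves (1).

The probability of seeing a given configuration in a finite window around a uniformly chosen tile is the expected number of occurrences of a pattern, divided by $n$. So (2) follows from (1).

The holes of a given shape are also the occurrences of a pattern, so each shape has a limiting density. By the isoperimetric inequality, a hole with more than $L$ cells is bounded by more than $2dL^{(d-1)/d}$ faces of tiles. There are therefore at most $nL^{-(d-1)/d}$ such holes. It follows that the densities of the shapes add up to $b_{d-1}(d)>0$, which proves (3).
\end{proof}

We end with two remarks on what is left. Sections \ref{sec:rare} and \ref{sec:lower} use the dimension only through the inequality $c_\ell\leq3/2$, so a sharper analysis of this one sequence would lower $d_0$. There is a limit to this approach, however. The physical theory \cite{LI} makes $8$ the critical dimension for branched polymers, and below it one expects $c_\ell$ to be unbounded. The planar case will need a different way of showing that there is no room for two phases.

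One would also like to know the size of the fluctuations. We expect that in high dimensions the number of holes satisfies a central limit theorem with variance of order $n$. Our argument compares families of polyominoes only on the exponential scale, and does not prove this.

\end{document}
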